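\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb R}\def\T{\mathbb T}\def\St{\mathbb S^2}
\def\E{\mathbb E}\def\P{\mathbb P}\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Struwe solutions with H\"older noise]{Struwe Solutions of the 2D Stochastic Landau--Lifshitz--Gilbert Equation with H\"older Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global Struwe solutions of the stochastic Landau--Lifshitz--Gilbert equation on the two-dimensional torus for noise that is H\"older continuous in space with any positive exponent, and for arbitrary $H^1$ noise. The previous result required $H^4$. For spatially homogeneous noise our theorem covers $H^\sigma$ for every $\sigma>0$, and we show that it fails for $\sigma=0$. The solutions are probabilistically strong and pathwise unique, and they lose an integer multiple of $4\pi$ of energy at each singular point. The proof uses a gauge with values in the M\"obius group, which turns the equation into a flow with a rough, moving target metric.
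\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a map $m:\T^2=\R^2/\mathbb Z^2\to\St$, let $E(m)=\frac12\int|\nabla m|^2dx$ be its energy and $\tau(m)=\Delta m+|\nabla m|^2m$ its tension field. We study
\begin{equation}\label{sllg}
dm=\big(\alpha\,\tau(m)-\beta\,m\times\tau(m)\big)\,dt+m\times\circ\,dW,\qquad \alpha>0,\ \beta\in\R .
\end{equation}
For $\beta=1$ this is the stochastic Landau--Lifshitz--Gilbert (LLG) equation, and for $\beta=0$ it is the stochastic harmonic map heat flow.

Without noise, the basic theory is due to Struwe \cite{St}. Finite energy data give rise to a global weak solution which is regular except at finitely many points, where harmonic spheres bubble off. Freire \cite{Fr} characterized this solution by the monotonicity of its energy, and the energy lost at a singularity was identified in \cite{Qi,DT}. See \cite{GH,Ha} for the LLG equation, and \cite{CDY,WZZ} for examples of blow-up.

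With noise, weak martingale solutions were obtained in \cite{BGJ}, and a pathwise theory in one dimension in \cite{GuH}. In two dimensions, Hocquet \cite{Ho} constructed Struwe solutions for $\beta=0$ and isotropic $H^1$ noise. Goldys, Jiao and Melcher \cite{GJM} treated the LLG equation with $H^4$ noise, and proved uniqueness for $H^2$ noise. To our knowledge these are the best results available. The authors of \cite{GJM} point out two heuristic thresholds for the Sobolev index $\sigma$ of the noise. The It\^o correction in the energy balance suggests $\sigma=1$, whereas scaling suggests $\sigma=0$.

We reach the first threshold for general noise. On the H\"older scale, and on the Sobolev scale for homogeneous noise, we go down to the second and show that it is sharp. Below $\sigma=1$ the noise injects energy at an infinite rate, so It\^o's formula gives no a priori bound. This range is new for $\beta=0$ as well.

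The method of \cite{GJM}, which goes back to \cite{GLT,GGL}, removes the noise by a random rotation. The resulting equation contains two derivatives of the noise. We use instead a M\"obius transformation whose matrix $G$ solves a linear stochastic heat equation with the complex diffusivity $\alpha-i\beta$. This is a multiplicative form of the idea of subtracting the linear solution \cite{DD}. It has two effects: $G$ is almost one derivative smoother than the noise, and the second derivatives of $G$ cancel exactly, although \eqref{sllg} is quasilinear. On the other hand, M\"obius maps are not isometries. The transformed map evolves in a target metric that is only H\"older continuous in time, and its energy balance contains an integral in the spirit of Young \cite{Yo}. The main estimate, Proposition \ref{P:energy}, bounds this integral uniformly through bubbling.

\subsection{Wiener process}
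Let $(W_k)_{k\ge1}$ be independent Brownian motions on a filtered probability space satisfying the usual conditions. Set
\[
W=\sum_k g_kW_k,\qquad q^2(\sigma)=\sum_k\|g_k\|_{H^\sigma(\T^2;\R^3)}^2,
\]
and view $g=(g_k)$ as a map from $\T^2$ to $\ell^2$. We always suppose $q(0)<\infty$. For existence we assume \emph{one} of the following conditions:
\begin{enumerate}
\item[(H)] $g\in C^\sigma(\T^2;\ell^2)$ for some $\sigma>0$;
\item[(S)] $q(1)<\infty$.
\end{enumerate}
The noise is called homogeneous if $\sum_k g_k(x)\otimes g_k(y)$ depends only on $x-y$. In that case, for $0<\sigma\le1$,
\[
|g(x+h)-g(x)|_{\ell^2}^2=\sum_k\|g_k(\cdot+h)-g_k\|_{L^2}^2\le Cq^2(\sigma)|h|^{2\sigma}.
\]
So a homogeneous noise satisfies (H) as soon as $q(\sigma)<\infty$ for some $\sigma>0$.

\subsection{Main result}
We write $\|\cdot\|_r$ for the norm of $L^r(\T^2)$, $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing, and $m\times\Delta m=\dv(m\times\nabla m)$. Mixed spaces such as $L^2H^2$ are taken first in time and then in space.

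\begin{definition}
A \emph{weak solution} of \eqref{sllg} is an adapted process with paths in $C([0,\infty);L^2)\cap L^\infty_{\rm loc}([0,\infty);H^1(\T^2;\St))$ such that, for all $\psi\in C^\infty(\T^2;\R^3)$,
\begin{equation}\label{weak}
\begin{aligned}
d\langle m,\psi\rangle={}&\langle\beta\,m\times\nabla m-\alpha\nabla m,\nabla\psi\rangle\,dt+\alpha\langle|\nabla m|^2m,\psi\rangle\,dt\\
&+\frac12\sum_k\langle(m\times g_k)\times g_k,\psi\rangle\,dt+\sum_k\langle m\times g_k,\psi\rangle\,dW_k .
\end{aligned}
\end{equation}
Weak solutions on $[0,\zeta]$, for a stopping time $\zeta$, are defined in the same way. A weak solution is \emph{admissible} if almost surely $t\mapsto E(m(t))$ is right-continuous and $m\times\Delta m\in L^4_{\rm loc}([0,\infty);W^{-1,4})$.
\end{definition}

The class used in \cite{GJM} requires $m\times\Delta m\in L^2L^2$. This implies our condition, because
\begin{equation}\label{interp}
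L^2L^2\cap L^\infty H^{-1}\subset L^4H^{-1/2}\subset L^4W^{-1,4}.
\end{equation}

\begin{theorem}\label{T:exist}
Assume {\rm(H)} or {\rm(S)}, and let $m_0\in H^1(\T^2;\St)$. There is an admissible weak solution with $m(0)=m_0$, adapted to the filtration of $(W_k)$. There are stopping times $0=\vartheta_0\le\vartheta_1\le\cdots\le\infty$, strictly increasing while finite and tending to $\infty$, with the following properties.
\begin{enumerate}[(a),leftmargin=*]
\item Almost surely, on every compact subinterval of $[\vartheta_k,\vartheta_{k+1})$ we have $m\in CH^1$ and $\nabla m\in L^4L^4$. Under {\rm(S)} we also have $m\in L^2H^2$ there.
\item Almost surely, if $k\ge1$ and $\vartheta_k<\infty$, there are points $x_{k,1},\dots,x_{k,N_k}$, with $1\le N_k<\infty$, and positive integers $n_{k,i}$ such that, as $t\nearrow\vartheta_k$,
\[
\tfrac12|\nabla m(t)|^2dx\rightharpoonup\tfrac12|\nabla m(\vartheta_k)|^2dx+4\pi\sum_{i=1}^{N_k}n_{k,i}\,\delta_{x_{k,i}} .
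\]
Moreover, $m(t)\to m(\vartheta_k)$ weakly in $H^1$, and strongly in $H^1_{\rm loc}$ away from these points.
\item For every $T<\infty$, the random variables $\sup_{t\le T}E(m(t))$ and $\sum_{\vartheta_k\le T}\sum_i n_{k,i}$ have finite moments of all orders.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:unique}
Assume $g\in L^4(\T^2;\ell^2)$, which holds under {\rm(H)} and under {\rm(S)}. Two admissible weak solutions with the same noise and the same initial value are indistinguishable.
\end{theorem}

\begin{theorem}\label{T:sharp}
There is a homogeneous noise with $q(0)<\infty$, whose paths are continuous in $(t,x)$, with the following property. If $\zeta$ is a stopping time and $m$ is a weak solution on $[0,\zeta]$ with $m(0)\equiv(1,0,0)$, then $\zeta=0$ almost surely.
\end{theorem}

Thus $\sigma>0$ is the exact range on the H\"older scale, and on the Sobolev scale for homogeneous noise. We do not settle the case of inhomogeneous noise for which only $q(\sigma)<\infty$ with $0<\sigma<1$ is known; see Section \ref{S:remarks}.

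Section \ref{S:trans} introduces the transformation, and Section \ref{S:det} contains the pathwise analysis of the transformed equation. The three theorems are proved in Sections \ref{S:exist}, \ref{S:unique} and \ref{S:sharp}.

\section{Transformation}\label{S:trans}

\subsection{M\"obius maps}
Let complex numbers act on $T_y\St$ by $i\xi=y\times\xi$, and let $w$ be a stereographic coordinate that is holomorphic for this structure. With $\kappa=\alpha-i\beta$, the drift in \eqref{sllg} is $\kappa\tau(m)$.

A matrix $G\in GL_2(\mathbb C)$ acts on $\St$ by $\Phi_G(w)=(G_{11}w+G_{12})/(G_{21}w+G_{22})$. For any complex $2\times2$ matrix $B$, let $X_B=\frac d{dr}\big|_{r=0}\Phi_{e^{rB}}$. This is a holomorphic vector field which depends complex-linearly on $B$. The derivative of $\Phi_G(y)$ with respect to $G$ in a direction $\dot G$ is
\begin{equation}\label{dG}
X_{\dot GG^{-1}}(\Phi_G(y))=d\Phi_G\,X_{G^{-1}\dot G}(y).
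\end{equation}
For $b\in\R^3$ let $\hat b\in\mathfrak{su}(2)$ be the matrix with $X_{\hat b}(y)=y\times b$. Then $\hat b^2=-\frac14|b|^2I$. Every $X_B$ has the form $y\times b+y\times(y\times b')$, so its divergence on $\St$ is the linear function $2b'\cdot y$.

For a traceless Hermitian matrix $p$, let $\lambda(p,\cdot)g_{\St}$ be the pull-back of the round metric by $\Phi_{e^p}$. Unitary matrices act by rotations. By polar decomposition, $\Phi_G$ therefore induces the metric $\lambda(p,\cdot)g_{\St}$, where $p=p(G)$ is the traceless part of $\frac12\log(G^*G)$. The Lie derivative of $g_{\St}$ along $X_B$ is $(\dv X_B)g_{\St}$. Hence
\begin{equation}\label{linear}
\partial_p\lambda(p,y)=\lambda(p,y)\,L(p)\,\Phi_{e^p}(y)
\end{equation}
for a linear map $L(p)$ on $\R^3$ that depends smoothly on $p$.

Let $\nabla^p$ be the Levi-Civita connection of $\lambda(p,\cdot)g_{\St}$, and let $\tau_p(u)$ be the tension field of $u$ for this target metric. If $p$ depends on $x$, we treat it as a frozen parameter in these definitions. In the coordinate $w$,
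\[
\tau_p(u)=\Delta w+\Gamma_p(w)\sum_i(\partial_iw)^2,\qquad \Gamma_p=\partial_w\log\frac{\lambda(p,w)}{(1+|w|^2)^2}.
\]
Let $\mathcal T_{ij}(u)=\partial_iu\cdot\partial_ju-\frac12|\nabla u|^2\delta_{ij}$. Since $|\sum_i(\partial_iw)^2|$ is a constant multiple of $(1+|w|^2)^2|\mathcal T(u)|$, we have, for $|p|,|p'|\le1$,
\begin{equation}\label{freeze}
|\tau_p(u)-\tau_{p'}(u)|\le C|p-p'|\,|\mathcal T(u)|\le C|p-p'|\,|\nabla u|^2 .
\end{equation}

\begin{lemma}\label{L:chain}
Let $G$ and $u$ be $H^2$ maps from $\T^2$ to $GL_2(\mathbb C)$ and $\St$. Put $m=\Phi_G(u)$, $p=p(G)$ and $A_i=G^{-1}\partial_iG$. Then $\partial_im=d\Phi_G(\partial_iu+X_{A_i}(u))$ and
\begin{equation}\label{chain}
\tau(m)=d\Phi_G\big(\tau_p(u)+R\big)+X_{(\Delta G)G^{-1}}(m),
\end{equation}
where $R=R(p,A,u,\nabla u)=\sum_i\big(\nabla^p_{2\partial_iu+X_{A_i}}X_{A_i}-X_{A_i^2}\big)(u)$.
\end{lemma}

\begin{proof}
We work in stereographic coordinates, with primes denoting $\partial_w$. Put $X_i=X_{A_i}$ and $D_i=\partial_iw+X_i$. By \eqref{dG}, $\partial_im=\Phi'D_i$, and the total $x_i$-derivative of $\Phi'$ is $\Phi''D_i+\Phi'X_i'$. Hence
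\[
\Delta m=\Phi'\Big(\Delta w+\sum_iX_i'\,(2\partial_iw+X_i)+X_{\dv A}\Big)+\Phi''\sum_iD_i^2 .
\]
Add $\Gamma_0(m)\Phi'^2\sum_iD_i^2$ to both sides. The claim follows from the identities $\Gamma_p=\Phi''/\Phi'+\Gamma_0(\Phi)\Phi'$, $D_i^2=(\partial_iw)^2+X_i(2\partial_iw+X_i)$ and $\dv A=G^{-1}\Delta G-\sum_iA_i^2$.
\end{proof}

The term $R$ is a quadratic form in $(A,\nabla u)$ whose coefficients are smooth in $(p,u)$. For $|p|\le1$ it satisfies $|R|\le C(|A||\nabla u|+|A|^2)$.

\subsection{The gauge process}
Consider the linear equation
\begin{equation}\label{G}
dG=\kappa\Delta G\,dt+\sum_k\hat g_kG\circ dW_k,\qquad G(0)=I .
\end{equation}
Its It\^o correction is $-\frac18|g|_{\ell^2}^2G$. Under (H), fix $0<\gamma<\min(\sigma,\frac12)$ and put $\mathbb X=C^{1+\gamma}$. Under (S), put $\mathbb X=W^{1,4}$.

\begin{lemma}\label{L:G}
Equation \eqref{G} has a mild solution with paths in $C([0,\infty);\mathbb X)$. Under {\rm(S)} its paths also lie in $L^2_{\rm loc}H^2$.
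\end{lemma}

\begin{proof}
Under (H), choose $\gamma<s'<s<\min(\sigma,\frac12)$ and $q>2/(s'-\gamma)$. Under (S), take $s'=\frac18$, $s=\frac14$ and $q=4$. In both cases $g\in W^{s,q}(\T^2;\ell^2)$ and $W^{1+s',q}\subset\mathbb X\subset C^{1/2}$.

The map $G\mapsto(\hat g_kG)_k$ is therefore bounded from $W^{1+s',q}$ to $W^{s,q}(\T^2;\ell^2)$, which is the space of $\gamma$-radonifying operators into $W^{s,q}$. The map $G\mapsto|g|^2_{\ell^2}G$ is bounded into $L^{q/2}$. As an operator into $W^{1+s',q}$, the semigroup $e^{t\kappa\Delta}$ has norm $O(t^{-(1+s'-s)/2})$ on $W^{s,q}$, and norm $O(t^{-(1+s')/2-1/q})$ on $L^{q/2}$. The second bound is integrable at $t=0$.

If $1+s'-s<1-2/r$, the factorization method \cite[Corollary 3.5]{Br} shows that stochastic convolution maps adapted processes in $L^r(\Omega\times(0,T);W^{s,q}(\T^2;\ell^2))$ boundedly into $L^r(\Omega;C([0,T];W^{1+s',q}))$. The mild formulation is thus a contraction in the latter space for small $T$. The equation is linear, so this can be iterated with a fixed time step.

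Under (S), the bound $G\in CW^{1,4}$ gives $(\hat g_kG)_k\in L^\infty H^1$ and $|g|_{\ell^2}^2G\in L^\infty L^2$. The $H^1$ energy estimate for the stochastic heat equation then gives $G\in L^2_{\rm loc}H^2$.
\end{proof}

To keep $G$ invertible we restart it. Let $\delta>0$ be a small constant. Let $T_0\le1$ be the constant of Proposition \ref{P:energy} under (H), and let $T_0=1$ under (S). Put $s_0=0$. Given $s_n$, solve \eqref{G} from $G(s_n)=I$ and set
\[
s_{n+1}=(s_n+T_0)\wedge\inf\{t>s_n:\|G(t)-I\|_{\mathbb X}\ge\delta\}.
\]
We call $[s_n,s_{n+1}]$ a \emph{gauge interval}. By the strong Markov property, the lengths of these intervals are independent, identically distributed and positive. In particular $s_n\to\infty$.

\begin{lemma}\label{L:p}
For $\delta$ small enough, on each gauge interval $G$ is invertible, and $p=p(G)$ and $A=G^{-1}\nabla G$ satisfy $|p|\le1$ and $\|A\|_4\le1$. Under {\rm(H)}, moreover,
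\begin{equation}\label{holder}
\|A\|_{L^\infty}+\|\nabla p\|_{L^\infty}+\sup_t\,[\nabla p(t,\cdot)]_{C^\gamma}+\sup_x\,[p(\cdot,x)]_{C^{(1+\gamma)/2}}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Only the time regularity requires an argument. The matrices $\hat g_k$ are skew-Hermitian, so the noise drops out of the equation for $h=G^*G$. It\^o's formula, applied after mollification in $x$, gives
\[
\partial_th=\dv\big(\kappa G^*\nabla G+\bar\kappa\nabla G^*G\big)-2\alpha\nabla G^*\cdot\nabla G .
\]
Let $h_\ell$ be the spatial mollification of $h$ at scale $\ell$, with an even kernel. Then $|h-h_\ell|\le C\delta\ell^{1+\gamma}$ and $|\partial_th_\ell|\le C\delta\ell^{\gamma-1}$. Taking $\ell=|t-t'|^{1/2}$ gives $|h(t)-h(t')|\le C\delta|t-t'|^{(1+\gamma)/2}$. Finally, $p$ is a smooth function of $h$.
\end{proof}

\subsection{Transformed equation}
On a gauge interval we consider the random PDE
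\begin{equation}\label{u}
\partial_tu=\kappa\big(\tau_p(u)+R(p,A,u,\nabla u)\big).
\end{equation}
It contains no derivatives of $A$.

\begin{lemma}\label{L:equiv}
Let $\zeta\le\zeta'$ be stopping times in one gauge interval. Let $u$ be an adapted $\St$-valued process with paths in $H^1L^2\cap L^\infty H^1$ on $[\zeta,\zeta']$. Suppose that for almost every $t$ we have $u(t)\in H^2$ and \eqref{u} holds. Then, on $[\zeta,\zeta']$, the process $m=\Phi_G(u)$ satisfies \eqref{weak} and $m\times\Delta m\in L^4W^{-1,4}$.
\end{lemma}

\begin{proof}
Let $G_\eps$ be a spatial mollification of $G$, and define $m_\eps,p_\eps,R_\eps$ with $G_\eps$ in place of $G$. For almost every $x$, the path $u(\cdot,x)$ is absolutely continuous and $G_\eps(\cdot,x)$ is a semimartingale. It\^o's formula, together with \eqref{dG} and \eqref{chain}, gives
\[
dm_\eps=\kappa\tau(m_\eps)\,dt+\kappa\,d\Phi_{G_\eps}\big(\tau_p(u)-\tau_{p_\eps}(u)+R-R_\eps\big)\,dt+b_\eps\,dt+\sum_kb_{\eps,k}\,dW_k .
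\]
Here, with $D$ denoting differentiation in the matrix variable at $(G_\eps,u)$,
\[
b_{\eps,k}=D\Phi[(\hat g_kG)_\eps],\qquad
b_\eps=\frac12\sum_k\Big(D\Phi[(\hat g_k^2G)_\eps]+D^2\Phi[(\hat g_kG)_\eps,(\hat g_kG)_\eps]\Big).
\]
As $\eps\to0$, the second drift term tends to $0$ in $L^1L^1$ by \eqref{freeze}, and $m_\eps\to m$ uniformly and in $L^2H^1$. The curve $r\mapsto\Phi_{e^{r\hat g_k}G}(u)$ is an integral curve of $y\mapsto y\times g_k$. Differentiating it once and twice shows that $(b_{\eps,k})_k\to(m\times g_k)_k$ in $L^2L^2$ and $b_\eps\to\frac12\sum_k(m\times g_k)\times g_k$ in $L^1L^1$. Testing with $\psi$ and passing to the limit gives \eqref{weak}.

Next multiply \eqref{chain} for $m_\eps$ by $i$. The last term equals
\[
\dv\big[X_{i(\nabla G_\eps)G_\eps^{-1}}(m_\eps)\big]+O\big(|\nabla G_\eps|^2+|\nabla G_\eps||\nabla m_\eps|\big).
\]
In the limit we obtain
\[
m\times\Delta m=i\kappa^{-1}d\Phi_G\,\partial_tu+\dv V+V_0,\qquad V\in L^\infty L^4,\quad V_0\in L^\infty L^{4/3}.
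\]
The last two terms lie in $L^\infty W^{-1,4}$. The first lies in $L^2L^2$ and, by difference, in $L^\infty H^{-1}$. So \eqref{interp} applies.
\end{proof}

\section{Solution of the transformed equation}\label{S:det}

This section is deterministic. We work on an interval $[0,T]$ with $T\le1$. An $\St$-valued solution of \eqref{u} is called \emph{regular} on a compact interval if it belongs to $L^2H^2\cap H^1L^2$ there. It then belongs to $CH^1$, and $\nabla u\in L^4L^4$. We can write \eqref{u} as
\begin{equation}\label{uN}
\partial_tu=\alpha\Delta u-\beta\,u\times\Delta u+N(p,A,u,\nabla u),
\end{equation}
where $N$ is a quadratic form in $(A,\nabla u)$ with coefficients smooth in $(p,u)$.

\subsection{Maximal solution}
In this subsection no relation between $p$ and $A$ is assumed.

\begin{proposition}\label{P:local}
Let $p\in C([0,T]\times\T^2)$ and $A\in C([0,T];L^4)$ satisfy $|p|\le1$ and $\|A\|_4\le1$, and let $u_0\in H^1(\T^2;\St)$. There is a unique maximal regular solution with $u(0)=u_0$. Either it is regular on $[0,T]$, or there is $T^*\in(0,T]$ such that it is regular on $[0,t]$ for all $t<T^*$ but not on $[0,T^*]$.

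For each $t$, the data $(u_0,p|_{[0,t]},A|_{[0,t]})$ that admit a regular solution on $[0,t]$ form a Borel set, and the solution is a Borel function of these data.
\end{proposition}

\begin{proof}
\emph{Stability.} Let $u,u'$ be regular solutions with coefficients $(p,A)$ and $(p',A')$. Put $w=u-u'$ and $f=|\nabla u|+|\nabla u'|+|A|+|A'|$. Then
\[
|N-N'|\le C(|w|+|p-p'|)f^2+C(|\nabla w|+|A-A'|)f,
\]
and $(u\times\nabla u-u'\times\nabla u')\cdot\nabla w=(w\times\nabla u)\cdot\nabla w$. We test the difference of the equations with $w$ and use Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|w\|_{H^1}$. This gives
\begin{equation}\label{stab}
\frac d{dt}\|w\|_2^2+\frac\alpha2\|\nabla w\|_2^2\le C(1+\|f\|_4^4)\big(\|w\|_2^2+\|p-p'\|_\infty^2+\|A-A'\|_4^2\big),
\end{equation}
and uniqueness follows.

\emph{Smooth data.} For smooth $(u_0,p,A)$, \eqref{uN} is a strongly parabolic quasilinear system, so it has a local smooth solution \cite[Chapter 15]{Ta}. To preserve the constraint, extend $N-\alpha|\nabla u|^2u$ off the sphere so that it is orthogonal to $u$. Then $\rho=|u|^2-1$ solves $\partial_t\rho=\alpha\Delta\rho+2\alpha|\nabla u|^2\rho$, so $\rho=0$.

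Moser's product estimates and the skew-symmetry of $u\times\cdot$ give
\[
\frac d{dt}\|u\|_{H^k}^2\le C(1+\|\nabla u\|_\infty^2)\|u\|_{H^k}^2 ,
\]
with constants depending on the smooth coefficients. Using $|\nabla u|^2\le|\Delta u|$ and Ladyzhenskaya's inequality for $\nabla^2u$, we also get
\[
\frac d{dt}\|\Delta u\|_2^2+\alpha\|\nabla\Delta u\|_2^2\le C(1+\|\nabla u\|_4^4)(1+\|\Delta u\|_2^2).
\]
Since $H^3\subset W^{1,\infty}$, the smooth solution continues as long as $\nabla u\in L^4L^4$.

\emph{General data.} Approximate $p$ and $A$ by mollification, and $u_0$ by smooth $\St$-valued maps \cite{SU}. Let $u^n$ be the corresponding solutions. For a small $\eps>0$, choose a smooth $\phi:\T^2\to\R^3$ with $\|\nabla(u_0-\phi)\|_2<\eps/2$, and put $\tilde u=u^n-\phi$. Then
\[
\|N\|_2\le C\big(\|\nabla\tilde u\|_2\|\Delta\tilde u\|_2+\|\nabla\phi\|_4^2+1\big).
\]
Testing \eqref{uN} with $-\Delta\tilde u$ gives
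\[
\frac d{dt}\|\nabla\tilde u\|_2^2+\alpha\|\Delta\tilde u\|_2^2\le C_\phi\qquad\text{as long as }\|\nabla\tilde u\|_2\le\eps .
\]
For large $n$, the $u^n$ therefore exist on a common interval and are bounded in $L^2H^2\cap H^1L^2$ there. By \eqref{stab} they converge in $CL^2\cap L^2H^1$, and the limit is a regular solution. Continuation gives the maximal solution.

Finally, the pairs consisting of data and a regular solution on $[0,t]$ form a closed subset of a Polish space. By uniqueness, its projection to the data is injective. An injective continuous image of a Polish space is Borel and the inverse map is Borel, by the Lusin--Souslin theorem \cite[\S15.A]{Ke}.
\end{proof}

\subsection{Small local energy and bubbling}
From now on $p$ and $A$ come from a path of $G$ on a gauge interval, shifted to $[0,T]$, and $m=\Phi_G(u)$.

\begin{lemma}\label{L:small}
There is $\eps_0>0$ with the following property. If $u(t)\in H^2$, \eqref{u} holds at time $t$, and $\int_{B_{2\ell}}|\nabla u(t)|^2\le\eps_0$ for a ball $B_{2\ell}\subset\T^2$, then at time $t$
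\[
\int_{B_\ell}|\nabla^2u|^2\le C\int_{B_{2\ell}}\big(|\partial_tu|^2+|A|^4+\ell^{-2}|\nabla u|^2\big).
\]
\end{lemma}

\begin{proof}
This is Struwe's argument \cite{St}. The equation gives $|\Delta u|\le C(|\partial_tu|+|\nabla u|^2+|A|^2)$. For a cut-off function $\eta$ between the two balls,
\begin{align*}
\int\eta^2|\nabla^2u|^2&\le C\int\big(\eta^2|\Delta u|^2+|\nabla\eta|^2|\nabla u|^2\big),\\
\int\eta^2|\nabla u|^4&\le C\eps_0\int\big(\eta^2|\nabla^2u|^2+|\nabla\eta|^2|\nabla u|^2\big).
\end{align*}
The second inequality is the embedding $W^{1,1}\subset L^2$ applied to $\eta|\nabla u|^2$. For small $\eps_0$ the quartic term can be absorbed.
\end{proof}

We use the energy density
\[
e=\tfrac12\lambda(p,u)|\nabla u|^2\quad\text{under (H)},\qquad e=\tfrac12|\nabla m|^2\quad\text{under (S)}.
\]
The two expressions differ by $\lambda\,\nabla u\cdot X_A(u)+\frac12\lambda|X_A(u)|^2$. If $u\in CL^2\cap L^\infty H^1$, this difference is weakly continuous in time with values in $L^{4/3}$. Both densities therefore have the same defect measures.

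We shall need the energy identity of Li and Zhu \cite[Theorem 1.1]{LZ}. Let $v_n:B_1\to\St$ have bounded energy and tension fields bounded in $L^r$ for some $r\ge6/5$. Suppose that $v_n\to v$ strongly in $H^1$ away from the origin. Then, along a subsequence, $E(v_n)-E(v)$ converges to a finite sum of energies of harmonic spheres. For the target $\St$, this sum is an integer multiple of $4\pi$.

\begin{lemma}\label{L:bubble}
Let $u$ be regular on $[t_0,t]$ for all $t<T^*\le T$, with $u\in L^\infty H^1\cap H^1L^2$ on $(t_0,T^*)$. Suppose that
\begin{equation}\label{cont}
\lim_{s\nearrow T^*}\ \sup_{t,\eta}\Big|\int\eta\,\big(e(t)-e(s)\big)\,dx\Big|=0,
\end{equation}
where the supremum is over $t\in(s,T^*)$ and over $\eta\in C^2(\T^2)$ with $|\nabla^k\eta|\le(T^*-s)^{-k/2}$ for $k=0,1,2$. Then, as $t\nearrow T^*$,
\begin{equation}\label{defect}
e(t)\,dx\rightharpoonup e(T^*)\,dx+4\pi\sum_{i=1}^Nn_i\delta_{x_i},
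\end{equation}
with $0\le N<\infty$ and positive integers $n_i$. Moreover, $u(t)\to u(T^*)$ in $H^1_{\rm loc}$ away from the points $x_i$. If $N=0$, then $u$ is regular on $[t_0,T^*]$.
\end{lemma}

\begin{proof}
By \eqref{cont}, $e(t)\,dx$ has a weak limit $\nu$. There is $\eps_1>0$ such that every point $x$ with $\nu(\{x\})<\eps_1$ is the centre of a ball on which Lemma \ref{L:small} applies for all $t$ near $T^*$. On the smaller ball, $u\in L^2H^2\cap H^1L^2\subset CH^1$ up to time $T^*$. Hence $\nu=e(T^*)\,dx+\sum_{i=1}^N\theta_i\delta_{x_i}$ with $\theta_i\ge\eps_1$. It remains only to show that $\theta_i/4\pi$ is an integer. We follow the parabolic rescaling used for the deterministic flow in \cite{Qi,DT,To}.

Put $d(t)=\|\partial_tu\|_2$ under (H) and $d(t)=\|\tau(m)\|_2$ under (S). Then $d\in L^2(t_0,T^*)$; under (S) this follows from \eqref{chain} and Lemma \ref{L:G}. We can therefore choose times $t_n\nearrow T^*$ at which $u\in H^2$ and \eqref{u} holds, such that $r_nd(t_n)\to0$, where $r_n=\sqrt{T^*-t_n}$.

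Apply \eqref{cont} with $s=t_n$ and $t\nearrow T^*$ to functions of the form $\eta((x-x_i)/r_n)$, with $\eta\in C_c^\infty(\R^2)$. This shows that the measures $r_n^2e(t_n,x_i+r_nx)\,dx$ converge to $\theta_i\delta_0$ locally on $\R^2$.

Under (S), put $v_n(x)=m(t_n,x_i+r_nx)$. Then $\tau(v_n)\to0$ in $L^2(B_1)$.

Under (H), let $u_n$ and $p_n$ be the same rescalings of $u$ and $p$. By \eqref{u} and \eqref{holder}, $\tau_{p_n}(u_n)\to0$ in $L^2(B_2)$ and $|\nabla p_n|\le r_n$. With $\lambda=\lambda(p_n,u_n)$ and $\mathcal T=\mathcal T(u_n)$, we have
\[
\sum_k\partial_k(\lambda\mathcal T_{kl})=\lambda\,\tau_{p_n}(u_n)\cdot\partial_lu_n+\sum_k(\partial_p\lambda\cdot\partial_kp_n)\mathcal T_{kl}.
\]
So the complex function $\lambda(\mathcal T_{11}-i\mathcal T_{12})$ and its $\bar\partial$-derivative are bounded in $L^1(B_2)$. The Cauchy kernel is locally in $L^{3/2}$, so $\mathcal T$ is bounded in $L^{3/2}(B_1)$. Put $p^*=p(T^*,x_i)$ and $v_n=\Phi_{e^{p^*}}(u_n)$. By \eqref{freeze}, $\tau(v_n)=d\Phi_{e^{p^*}}\tau_{p^*}(u_n)$ is bounded in $L^{3/2}(B_1)$.

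In both cases $\frac12|\nabla v_n|^2dx\rightharpoonup\theta_i\delta_0$. So a subsequence of $v_n$ converges to a constant, strongly in $H^1$ away from the origin. The energy identity now shows that $\theta_i/4\pi$ is an integer.
\end{proof}

\subsection{Energy estimates for H\"older noise}
In this subsection we assume (H), so that \eqref{holder} holds. Constants depend only on $\alpha,\beta,\gamma$.

We call $u\in H^1L^2\cap L^\infty H^1$ a \emph{Struwe solution} on $[0,T]$ if there are times $0=t_0<t_1<\dots<t_k\le T$ with the following properties. The map $u$ is regular on compact subintervals of each $[t_j,t_{j+1})$ and on $[t_k,T]$, and \eqref{defect} holds at $t_1,\dots,t_k$. Let $\mu$ be the sum of the corresponding atoms, viewed as a measure on $(0,T]\times\T^2$. Put
\[
M=1+\sup_{[0,T]}\|\nabla u\|_2^2,\qquad D=\int_0^T\|\partial_tu\|_2^2\,dt .
\]
The letters $\ell$ and $r$ denote numbers of the form $2^{-j}\le\frac1{16}$.

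\begin{proposition}\label{P:energy}
There is $r_0$ such that every Struwe solution on $[0,T]$, with $T\le T_0:=r_0^2$, satisfies
\begin{equation}\label{main}
M+D+|\mu|\le C\big(1+\|\nabla u(0)\|_2^2\big).
\end{equation}
Suppose in addition that $u$ is regular on $[s,t]$, that $t-s\le r^2\le T_0$, and that $|\nabla^k\eta|\le r^{-k}$ for $k=0,1,2$. Then
\begin{equation}\label{mainloc}
\Big|\int\eta\,\big(e(t)-e(s)\big)dx\Big|\le C(M+D)^{1/2}\|\partial_tu\|_{L^2(s,t;L^2)}+Cr^\gamma(M+D).
\end{equation}
\end{proposition}

The difficulty is the pairing of the distribution $\partial_tp$ with
\[
\mathcal M=\tfrac12\,\partial_p\lambda(p,u)\,|\nabla u|^2 .
\]
We decompose it over parabolic cylinders. A \emph{node of scale $\ell$} is a point $z=(t_z,x_z)$ with $t_z\in\ell^2\mathbb Z$ and $x_z\in\ell\mathbb Z^2/\mathbb Z^2$, such that the interval $J_z=(t_z-\ell^2,t_z+\ell^2)$ meets $[0,T]$. Put $I_z=J_z\cap[0,T]$ and
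\[
S_z=\sup_{I_z}\int_{B_{2\ell}(x_z)}|\nabla u|^2,\qquad
\Lambda_z=\int_{I_z}\int_{B_{2\ell}(x_z)}|\partial_tu|^2+\ell^2S_z+\ell^4 .
\]

\begin{lemma}\label{L:cube}
Let $u$ be a Struwe solution and let $z$ be a node of scale $\ell$ with $J_z\subset(0,T)$. Let $a$ be smooth in $t$, of class $C^2$ in $x$, and compactly supported in $Q=J_z\times B_\ell(x_z)$. Suppose that
\[
|a|+\ell|\nabla a|+\ell^2|\nabla^2a|+\ell^2|\partial_ta|\le\ell^{1+\gamma}.
\]
Then $\big|\iint\partial_ta\cdot\mathcal M\big|\le C\ell^\gamma\Lambda_z$.
\end{lemma}

\begin{proof}
Let $p_z=p(z)$, so that $|p-p_z|\le C\ell$ on $Q$. Replacing $p$ by $p_z$ in $\mathcal M$ changes the integral by at most $C\ell^{\gamma-1}\cdot\ell\cdot\ell^2S_z\le C\ell^\gamma\Lambda_z$. It therefore suffices to bound
\[
\mathcal I=\iint\partial_ta\cdot\partial_p\lambda(p_z,u)\,|\nabla u|^2 .
\]

\emph{Case $S_z\le\eps_0$.} Lemma \ref{L:small} gives $\ell^2\iint_Q|\nabla^2u|^2\le C\Lambda_z$. Thus $u\in L^2H^2\cap H^1L^2$ on $Q$, and we may integrate by parts in time. With $\phi(t,x,y)=a(t,x)\cdot\partial_p\lambda(p_z,y)$, evaluated at $y=u$,
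\[
\mathcal I=\iint\Big(2\dv(\phi\nabla u)\cdot\partial_tu-(\partial_y\phi\,\partial_tu)|\nabla u|^2\Big).
\]
Since $|\nabla u|^2\le|\Delta u|$, we obtain
\[
|\mathcal I|\le C\ell^\gamma\iint_Q|\partial_tu|\big(\ell|\nabla^2u|+|\nabla u|\big)\le C\ell^\gamma\Lambda_z .
\]

\emph{Case $S_z>\eps_0$.} Now we have no bound on $\nabla^2u$, and we use the M\"obius structure instead. Put $v=\Phi_{e^{p_z}}(u)$ and $L=L(p_z)$. By \eqref{linear},
\[
\partial_p\lambda(p_z,u)|\nabla u|^2=L\,v|\nabla v|^2=L\big(\tau(v)-\Delta v\big).
\]
Moving the derivatives in the second term gives
\[
\mathcal I=\iint\big(\partial_ta\cdot L\tau(v)+\Delta a\cdot L\,\partial_tv\big).
\]
By \eqref{freeze} and \eqref{u},
\begin{align*}
|\tau(v)|+|\partial_tv|&\le C\big(|\partial_tu|+|\nabla u|+1+\ell|\nabla u|^2\big)\\
&\le C\big(\ell|\partial_tu|^2+\ell|\nabla u|^2+\ell^{-1}\big).
\end{align*}
As $|Q|\le C\ell^4$, this yields $|\mathcal I|\le C\ell^\gamma(\Lambda_z+\ell^2)$. In the present case $\ell^2\le\ell^2S_z/\eps_0\le C\Lambda_z$, which finishes the proof.
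\end{proof}

\begin{proof}[Proof of Proposition \ref{P:energy}]
Let $\Sigma_\ell$ be the sum of $\Lambda_z$ over all nodes of scale $\ell$, and put $Y_r=\sum_{\ell\le r}\ell^\gamma\Sigma_\ell$. In Steps 1--4 we assume that $Y_{1/16}<\infty$. Step 5 removes this assumption.

\emph{Step 1: the term containing $\partial_tp$.} Extend $p$ to all times by its values at $0$ and $T$. Let $p_\ell$ be its mollification at scale $\ell^2$ in $t$ and $\ell$ in $x$, with a nonnegative kernel that is even in $x$. Put $a_\ell=p_{\ell/2}-p_\ell$. The kernel reproduces functions that are affine in $x$, so \eqref{holder} gives
\[
|p_\ell-p|\le C\ell^{1+\gamma},\qquad|\partial_tp_\ell|\le C\ell^{\gamma-1},\qquad|\partial_t^j\nabla^ka_\ell|\le C_{j,k}\,\ell^{1+\gamma-2j-k}.
\]
Let $|\nabla^k\eta|\le r^{-k}$ for $k\le2$, and let $0\le s<t\le T$. Write $S=\sup_{(s,t)}\int_{\supp\eta}|\nabla u|^2$.

For $\ell\le r$, split $\eta a_\ell=\sum_z\chi_z\eta a_\ell$, where $(\chi_z)$ is a partition of unity subordinate to the cylinders $J_z\times B_\ell(x_z)$, with the natural derivative bounds. If $J_z\subset(s,t)$, then Lemma \ref{L:cube} applies to a fixed multiple of $\chi_z\eta a_\ell$. The other pieces that meet $(s,t)$ are supported within distance $2\ell^2$ of $s$ or $t$. Together they contribute at most $C\ell^{\gamma-1}\ell^2S$. Hence
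\[
\Big|\int_s^t\!\!\int\eta\,\partial_ta_\ell\cdot\mathcal M\Big|\le C\ell^{1+\gamma}S+C\ell^\gamma{\sum_z}'\Lambda_z,
\]
where $\sum'$ runs over the nodes of scale $\ell$ with $J_z\subset(s,t)$ and $B_\ell(x_z)\cap\supp\eta\ne\emptyset$. It follows that
\[
\mathcal Y_\eta(s,t)=\lim_{\ell\to0}\int_s^t\!\!\int\eta\,\partial_tp_\ell\cdot\mathcal M
\]
exists, uniformly in $s$ and $t$. In particular it is continuous in $(s,t)$ and additive over intervals. Writing $p=p_r+\sum_{\ell\le r}a_\ell$, we get, for $t-s\le2r^2$,
\begin{equation}\label{young}
|\mathcal Y_\eta(s,t)|\le Cr^{1+\gamma}S+C\sum_{\ell\le r}\ell^\gamma{\sum_z}'\Lambda_z .
\end{equation}

\emph{Step 2: the energy identity.} Suppose first that $u$ is regular on $[s,t]$. With $\lambda$ and $\partial_p\lambda$ evaluated at $(p_\ell,u)$,
\begin{align*}
\frac d{dt}\,\frac12\int\eta\lambda|\nabla u|^2={}&-\int\eta\lambda\,\tau_{p_\ell}(u)\cdot\partial_tu+\frac12\int\eta\,(\partial_tp_\ell\cdot\partial_p\lambda)|\nabla u|^2\\
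&-\sum_i\int\big(\lambda\,\partial_i\eta+\eta\,\partial_p\lambda\cdot\partial_ip_\ell\big)\,\partial_iu\cdot\partial_tu .
\end{align*}
We integrate in time and let $\ell\to0$. In the second term, replacing $\partial_p\lambda(p_\ell,u)$ by $\partial_p\lambda(p,u)$ costs $O(\ell^{\gamma-1}\ell^{1+\gamma}M)$, which tends to zero. Also, $\tau_p(u)\cdot\partial_tu=c\,|\partial_tu|^2-R\cdot\partial_tu$ with $c=\alpha/|\kappa|^2$. We obtain
\begin{equation}\label{identity}
\int\eta\,\big(e(t)-e(s)\big)+\int_{(s,t]\times\T^2}\eta\,d\mu+c\int_s^t\!\!\int\eta\lambda|\partial_tu|^2=\mathcal Y_\eta(s,t)+\int_s^t\!\!\int\mathcal R_\eta,
\end{equation}
where
\[
|\mathcal R_\eta|\le C|\partial_tu|\big(|\nabla\eta||\nabla u|+|\eta||\nabla u|+|\eta|\big).
\]
By \eqref{defect} and the continuity of $\mathcal Y_\eta$, the identity \eqref{identity} extends across the singular times. So it holds for all $s<t$.

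\emph{Step 3: a bound for $Y_r$.} For a node $z$ of scale $\ell$, let $B=B_{3\ell}(x_z)$ and $s_z=\inf I_z$. Apply \eqref{identity} and \eqref{young} with $r=\ell$, $s=s_z$ and $t\in I_z$, using a cut-off function $\eta\ge0$ between $B_{2\ell}(x_z)$ and $B$. Discarding the two nonnegative terms on the left gives
\begin{equation}\label{Sz}
\begin{aligned}
S_z\le{}&C\int_B|\nabla u(s_z)|^2+C\int_{I_z}\int_B\big(|\partial_tu|^2+\ell^{-2}|\nabla u|^2+1\big)\\
&+C\ell^{1+\gamma}\sup_{I_z}\int_B|\nabla u|^2+C\sum_{\ell'\le\ell}\ell'^{\,\gamma}\sum_{z'}\Lambda_{z'} .
\end{aligned}
\end{equation}
Here $z'$ runs over the nodes of scale $\ell'$ with $J_{z'}\subset J_z$ and $B_{\ell'}(x_{z'})\cap B\neq\emptyset$.

Multiply \eqref{Sz} by $\ell^2$ and sum over $z$. The time $s_z$ depends only on $t_z$, which takes at most $C\ell^{-2}$ values. So the first two terms contribute at most $C(M+D)$. The third contributes at most $C\ell^{1+\gamma}\Sigma_\ell\le C\ell Y_\ell$, since $B$ is covered by boundedly many balls belonging to neighbouring nodes. The fourth contributes at most $C\ell^2Y_\ell$, since each $z'$ occurs for boundedly many $z$. The other two parts of $\Lambda_z$ sum to at most $C(1+D)$. Therefore
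\[
\Sigma_\ell\le C(M+D)+C\ell\,Y_\ell .
\]
Multiplying by $\ell^\gamma$ and summing over $\ell\le r$ gives $Y_r\le Cr^\gamma(M+D)+Cr^{1+\gamma}Y_r$. Since $Y_r$ is finite, for $r_0$ small enough we conclude that
\begin{equation}\label{Y}
Y_r\le Cr^\gamma(M+D)\qquad\text{for }r\le r_0 .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{young} and \eqref{Y}, $|\mathcal Y_\eta(s,t)|\le Cr^\gamma(M+D)$ whenever $t-s\le r^2\le r_0^2$. Together with \eqref{identity} and the Cauchy--Schwarz inequality, this gives \eqref{mainloc}. Taking $\eta=1$ and $s=0$ gives
\[
M+D+|\mu|\le C\big(1+\|\nabla u(0)\|_2^2\big)+Cr_0^\gamma(M+D).
\]
After decreasing $r_0$, this is \eqref{main}.

\emph{Step 5: finiteness of $Y_{1/16}$.} Suppose that $u$ is regular on $[0,T]$. The identity
\[
\frac d{dt}\int\eta|\nabla u|^2=-2\int\dv(\eta\nabla u)\cdot\partial_tu
\]
bounds $S_z$ by the first line of \eqref{Sz} plus $C\int_{I_z}\int_B|\Delta u|^2$. So $\sup_\ell\Sigma_\ell<\infty$, and Steps 1--4 apply.

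For a general Struwe solution, this shows that \eqref{Y} holds on every interval $[t_j,t]$ with $t<t_{j+1}$, with a bound independent of $t$. By monotone convergence, the sum $Y_{r_0}$ formed on $[t_j,t_{j+1})$ is finite. Each $\Lambda_z$ is subadditive with respect to the time interval, and there are finitely many intervals. Thus $Y_{r_0}$ is finite on $[0,T]$, and so is $Y_{1/16}$.
\end{proof}

\section{Proof of existence}\label{S:exist}

\subsection{Construction}
We work with the augmented filtration of $(W_k)$. Suppose that $m$ has been constructed up to a stopping time $\vartheta_k$. On the gauge interval containing $\vartheta_k$, solve \eqref{u} from $u(\vartheta_k)=\Phi_G^{-1}(m(\vartheta_k))$ and set $m=\Phi_G(u)$. If $u$ is regular up to the end of this interval, continue on the next one, starting from $u=m$.

Let $\vartheta_{k+1}\in(\vartheta_k,\infty]$ be the first time at which regularity fails. By Proposition \ref{P:local}, $\vartheta_{k+1}$ is a stopping time and $m$ is adapted. Stopping when the norm of $u$ in $L^2H^2\cap H^1L^2$ reaches increasing levels, we can apply Lemma \ref{L:equiv}. It shows that $m$ satisfies \eqref{weak} on $[\vartheta_k,\vartheta_{k+1})$. Property (a) follows from the regularity of $u$ and Lemma \ref{L:G}.

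We verify below that the hypotheses of Lemma \ref{L:bubble} hold at $T^*=\vartheta_{k+1}$ whenever this time is finite. The lemma then gives (b), with $N\ge1$ by maximality. We define $m(\vartheta_{k+1})$ as the $L^2$ limit of $m$ and iterate. Let $\mu$ be the measure that collects all the defects. Each singular time contributes at least $4\pi$ to $\mu$, so a bound on $\mu$ that is uniform in $k$ implies $\vartheta_k\to\infty$.

\subsection{H\"older noise}
Assume (H), and suppose $\vartheta_{k+1}\in(s_n,s_{n+1}]$. For each $t\in(s_n,\vartheta_{k+1})$, the map $u$ is a Struwe solution on $[s_n,t]$. The bound \eqref{main} is uniform in $t$, so $u\in L^\infty H^1\cap H^1L^2$ up to $\vartheta_{k+1}$. Estimate \eqref{mainloc}, with $r$ comparable to $\sqrt{\vartheta_{k+1}-s}$, gives \eqref{cont}. Hence Lemma \ref{L:bubble} applies.

By \eqref{main}, each gauge interval contains only finitely many singular times. Since $1+E(m)$ is comparable to $1+\|\nabla u\|_2^2$, there is a deterministic constant $C_1\ge1$ such that
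\[
1+\sup_{[s_n,s_{n+1}]}E(m)+\mu\big((s_n,s_{n+1}]\times\T^2\big)\le C_1\big(1+E(m(s_n))\big).
\]
The quantities in (c) are therefore at most $(2C_1)^{n_T}(1+E(m_0))$, where $n_T=\min\{n:s_n\ge T\}$. For every $\theta>0$,
\[
\P(n_T>n)\le e^{\theta T}\big(\E e^{-\theta s_1}\big)^n,
\]
and $\E e^{-\theta s_1}\to0$ as $\theta\to\infty$. So $n_T$ has all exponential moments, and (c) follows.

\subsection{Noise in $H^1$}
Assume (S). Between singular times $m\in CH^1\cap L^2H^2$ locally. Hence the drift of \eqref{sllg} lies in $L^2L^2$, and $(m\times g_k)_k$ lies in $L^2H^1$. It\^o's formula \cite{KR} thus applies to $\int\eta e$. Put
\[
j=m\times\nabla m,\qquad\Xi=\sum_lg_l\times\nabla g_l,\qquad Z(t,x)=-\sum_l\int_0^tj\cdot\nabla g_l\,dW_l .
\]
The It\^o correction is computed from the pointwise identity
\[
\nabla m\cdot\nabla\big((m\times g_l)\times g_l\big)+|\nabla(m\times g_l)|^2=|m\times\nabla g_l|^2-j\cdot(g_l\times\nabla g_l).
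\]
Using \eqref{defect} at $\vartheta_1,\dots,\vartheta_k$, we obtain, for $t<\vartheta_{k+1}$,
\begin{equation}\label{ito}
\int\eta\,\big(e(t)-e(0)\big)+\int_{(0,t]\times\T^2}\eta\,d\mu+\alpha\int_0^t\!\!\int\eta|\tau(m)|^2=\int\eta Z(t)+\int_0^t\rho_\eta,
\end{equation}
where
\[
\rho_\eta=-\sum_i\int\partial_i\eta\;\partial_im\cdot\kappa\tau(m)+\frac12\int\eta\Big(\sum_l|m\times\nabla g_l|^2-j\cdot\Xi\Big).
\]

The field $\Xi$ lies in $L^{3/2}$, but it need not lie in $L^2$. (It vanishes under the isotropy assumption of \cite{Ho}.) Its curl is $2\sum_l\partial_1g_l\times\partial_2g_l$. This belongs to $H^{-1}$ by Wente's inequality \cite[Chapter 3]{He}, which states that
\[
\|\partial_1a\,\partial_2b-\partial_2a\,\partial_1b\|_{H^{-1}}\le C\|\nabla a\|_2\|\nabla b\|_2 .
\]
Hence $\Xi=\nabla\phi+\Xi'$ with $\phi\in W^{1,3/2}\subset L^2$ and $\Xi'\in L^2$. We integrate the gradient part by parts and use $\dv j=m\times\tau(m)$. With $C$ depending on $g$, this gives
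\begin{equation}\label{rho}
|\rho_\eta|\le C\|\eta\|_\infty\big(1+\|\tau(m)\|_2+\|\nabla m\|_2\big)+C\|\nabla\eta\|_\infty\|\nabla m\|_2\big(1+\|\tau(m)\|_2\big).
\end{equation}

Take $\eta=1$. The quadratic variation of $\int Z\,dx$ grows at a rate of at most $2q^2(1)E(m)$. The energy has only downward jumps, so we can localize by stopping when it reaches a given level. Young's inequality, the Burkholder--Davis--Gundy inequality and Gronwall's lemma then give, for all $r\ge1$,
\begin{equation}\label{moments}
\E\Big[\Big(\sup_{t<\zeta}E(m(t))+\int_0^\zeta\|\tau(m)\|_2^2\,dt+\mu\big((0,\zeta)\times\T^2\big)\Big)^r\Big]\le C(r,T,g,m_0),
\end{equation}
where $\zeta=T\wedge\vartheta_{k+1}$. The bound does not depend on $k$.

By \eqref{chain} and Lemma \ref{L:G}, it follows that $u\in L^\infty H^1\cap H^1L^2$ up to $\vartheta_{k+1}$ when this time is finite. Applying the Burkholder--Davis--Gundy inequality at each $x$ gives
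\[
\E\int\sup_{t\le\zeta}|Z(t,x)|\,dx\le Cq(1)\Big(\E\int_0^\zeta\|\nabla m\|_2^2\,dt\Big)^{1/2}<\infty .
\]
By dominated convergence, the paths of $Z(\cdot\wedge\zeta)$ are continuous in $L^1(\T^2)$. By density, \eqref{ito} holds for all $\eta\in C^1$ outside a single null set. Now \eqref{cont} follows from \eqref{ito} and \eqref{rho}, so Lemma \ref{L:bubble} applies. Finally, \eqref{moments} gives $\vartheta_k\to\infty$ and (c).

\subsection{Admissibility}
Under either hypothesis, $u\in H^1L^2\cap L^\infty H^1$ on the whole of each gauge interval. Lemma \ref{L:equiv} therefore gives \eqref{weak} for all times, together with $m\times\Delta m\in L^4_{\rm loc}W^{-1,4}$. The energy is right-continuous by (a). This proves Theorem \ref{T:exist}.\qed

\section{Proof of uniqueness}\label{S:unique}

As in \cite{Fr,Ho,GJM}, we apply H\'elein's decomposition \cite{He} to $m\times\nabla m$. Here we use it at each fixed time, which avoids any assumption on the time derivative.

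\begin{lemma}\label{L:L4}
Let $m$ be an admissible weak solution. Almost surely, for every $s\ge0$ there is $h>0$ such that $\nabla m\in L^4(s,s+h;L^4)$.
\end{lemma}

\begin{proof}
Write $j=m\times\nabla m=\nabla a+\nabla^\perp b+c$, with $c$ independent of $x$. Then $\|\nabla a\|_4\le C\|m\times\Delta m\|_{W^{-1,4}}$.

The path $m$ is weakly continuous in $H^1$ and its energy is right-continuous. Hence $m$ is right-continuous in $H^1$, and $\nabla b$ is right-continuous in $L^2$. Given $\eps>0$, we can therefore find $h>0$ and a smooth, time-independent $b_0$ such that $b_1=b-b_0$ satisfies $\|\nabla b_1\|_2\le\eps$ on $[s,s+h]$.

Fix a time in this interval at which $\nabla a\in L^4$. Since $\partial_im=j_i\times m$, we have
\[
\Delta m=\dv(\nabla^\perp b_1\times m)+\dv f,\qquad f=(\nabla a+\nabla^\perp b_0+c)\times m .
\]
On functions with mean zero, define $Kv=\Delta^{-1}\dv(\nabla^\perp b_1\times v)$. This operator has norm at most $C\eps$ on $W^{1,4/3}$, because $W^{1,4/3}\subset L^4$. For $v\in W^{1,4}$ we have
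\[
\|\dv(\nabla^\perp b_1\times v)\|_{4/3}\le C\eps\|\nabla v\|_4 .
\]
Since $W^{2,4/3}\subset W^{1,4}$, the operator $K$ has norm at most $C\eps$ on $W^{1,4}$ as well.

For small $\eps$, the operator $1-K$ is thus invertible on both spaces. The function $v=m-\int m$ lies in $W^{1,4/3}$ and solves $(1-K)v=\Delta^{-1}\dv f$. It follows that
\[
\|\nabla m\|_4\le C\|f\|_4\le C\big(\|\nabla a\|_4+\|\nabla b_0\|_4+|c|\big).
\]
The right-hand side belongs to $L^4(s,s+h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
Let $m,m'$ be the two solutions. Put $w=m-m'$ and $f=|\nabla m|+|\nabla m'|$. For fixed $T$, define the stopping times
\[
\zeta=T\wedge\inf\{t:w(t)\neq0\},\qquad\zeta'=T\wedge\inf\Big\{t\ge\zeta:\int_\zeta^t\|f\|_4^4\,ds>1\Big\}.
\]
By Lemma \ref{L:L4}, $\zeta'>\zeta$ on the event $\{\zeta<T\}$.

The process $w$ vanishes on $[0,\zeta]$. On $[\zeta,\zeta']$ its drift lies in $L^2H^{-1}$, so It\^o's formula \cite{KR} applies to $\|w\|_2^2$. The noise makes no contribution, because
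\[
w\cdot(w\times g_k)=0,\qquad w\cdot\big((w\times g_k)\times g_k\big)+|w\times g_k|^2=0 .
\]
The remaining terms are estimated exactly as in \eqref{stab}, with $p=0$ and $A=0$. This gives $\frac d{dt}\|w\|_2^2\le C(1+\|f\|_4^4)\|w\|_2^2$ on $[\zeta,\zeta']$. Hence $w=0$ on $[0,\zeta']$, which forces $\zeta=T$ almost surely.
\end{proof}

\section{Failure at the endpoint}\label{S:sharp}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, let $N_n=2^{8^n}$, and set
\[
g_{2n-1}=2^{-n}\cos(2\pi N_nx_1)\,e_3,\qquad g_{2n}=2^{-n}\sin(2\pi N_nx_1)\,e_3 .
\]
This noise is homogeneous. Since $\sum_k\|g_k\|_\infty<\infty$, we have $q(0)<\infty$, and the paths of $W$ are continuous in $(t,x)$.

Suppose that $\P(\zeta>0)>0$. Then there are $K,h>0$ such that the event
\[
\Omega_0=\Big\{\zeta\ge h,\ \ \sup_{[0,h]}\|\nabla m\|_2\le K,\ \ \sup_{[0,h]}\|m-e_1\|_2\le\tfrac14\Big\}
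\]
has positive probability. Take $\psi_n=\cos(2\pi N_nx_1)e_2$ in \eqref{weak}, and let $Z_n$ be the martingale term, stopped at $\zeta$.

On $\Omega_0$ and for $t\le h$, we have $|\langle m,\psi_n\rangle|\le K/N_n$, and the drift in \eqref{weak} is bounded by $C_KN_n$. Consequently,
\begin{equation}\label{incr}
|Z_n(t)-Z_n(s)|\le C_K/N_n\qquad\text{for }s,t\in[0,h]\text{ with }|t-s|\le N_n^{-2}.
\end{equation}
On the same event,
\[
|\langle m\times g_{2n-1},\psi_n\rangle|=2^{-n}\Big|\int(m\cdot e_1)\cos^2(2\pi N_nx_1)\,dx\Big|\ge2^{-n-2}.
\]
So the quadratic variation $[Z_n]$ grows at a rate of at least $4^{-n-2}$ on $[0,h]$.

By the Dambis--Dubins--Schwarz theorem, $Z_n=B_n([Z_n])$ for a Brownian motion $B_n$, possibly on an enlarged probability space. Consider the first $\lfloor hN_n^2\rfloor$ increments of $B_n$ over consecutive intervals of length $4^{-n-2}N_n^{-2}$. On $\Omega_0$, each of them is an increment of $Z_n$ of the kind in \eqref{incr}. With $\xi$ a standard normal variable, we therefore get
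\[
\P(\Omega_0)\le\P\big(|\xi|\le2^{n+2}C_K\big)^{\lfloor hN_n^2\rfloor}\le\exp\big(-\lfloor hN_n^2\rfloor\,e^{-C'_K4^n}\big).
\]
The right-hand side tends to zero, because $\log N_n=8^n\log2$. This is a contradiction.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

Conditions (H) and (S) do not imply one another, and they give the energy bound for different reasons. Under (S), energy is injected at a finite rate. Under (H), the injection rate may be infinite, but it is absorbed by the linear process $G$, and the remaining coefficient $A$ is bounded.

For inhomogeneous noise with only $q(\sigma)<\infty$, $0<\sigma<1$, neither mechanism is available. If $\sigma>\frac12$, then $g\in W^{s,4}$ for some $s>0$. The first part of Lemma \ref{L:G}, Lemma \ref{L:equiv} and Proposition \ref{P:local} then remain valid with $\mathbb X=W^{1,4}$, and they yield a local solution in $CH^1$. However, $A$ may be unbounded. The term $|\partial_tu||A||\nabla u|$ in the energy balance is then not controlled by the energy and the dissipation when a small bubble sits where $A$ is large. We do not know whether the conclusions of Theorem \ref{T:exist} hold for all such noises.

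\end{document}
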